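# A short proof of exponential mixing for a reaction–diffusion equation with unforced low modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer proved that a stochastic reaction–diffusion equation on the circle mixes exponentially in weighted total variation, uniformly in the initial law, even when any finite number of low modes is unforced. His proof rests on the Eckmann–Hairer strong Feller and irreducibility theorem, which uses Malliavin calculus. We give a short proof from first principles. An explicit, bounded, adapted shift of the noise makes two solutions meet exactly with positive probability, and Girsanov's theorem then gives a contraction in total variation. The proof also covers a wider class of noises.

## 1. Introduction

### The theorem

On the circle $\mathbb R/\mathbb Z$, let $\Delta=\partial_\xi^2$ and $L=1-\Delta$. Let $H^r$ be the real Sobolev space with norm $\|L^{r/2}\cdot\|_{L^2}$, and put $H=H^1$. Let $(e_k)_{k\ge1}$ be the trigonometric basis, normalised in $H$ and ordered by frequency, so that $Le_k=a_ke_k$ with $a_k\asymp k^2$. Consider

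$$
\mathrm du=\big(\Delta u-F(u)\big)\,\mathrm dt+Q\,\mathrm dW. \tag{1}
$$

Here $F$ is a polynomial of odd degree $d\ge3$ with leading coefficient $c>0$, $W$ is a cylindrical Wiener process on $H$, and $Qe_k=q_ke_k$. We assume that, for some $k_*,C_1,C_2>0$,

$$
C_1k^{-2\alpha}\le q_k\le C_2k^{-2\beta}\quad(k>k_*),\qquad \alpha\ge2,\qquad \alpha-\tfrac14<\beta\le\alpha. \tag{2}
$$

Nothing is assumed about $q_k$ for $k\le k_*$.

Write $u^x$ for the solution starting at $x$, $P_t(x,\cdot)$ for its law at time $t$, and $\mu P_t=\int P_t(x,\cdot)\,\mu(\mathrm dx)$. For a signed measure $\sigma$, let $|\sigma|$ be its variation and $\|\sigma\|_{TV}=|\sigma|(H)$.

**Theorem.** *Under (2), equation (1) has a unique invariant probability measure $\mu_*$ on $H$. There is $\lambda>0$ such that, for every $p\ge1$ and $\gamma\le\alpha$, there is $C<\infty$ with*

$$
\int_H\big(1+\|L^\gamma u\|_H^p\big)\,|\mu P_t-\mu_*|(\mathrm du)\le Ce^{-\lambda t}
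$$

*for all $t\ge1$ and all probability measures $\mu$ on $H$.*

For $\beta>\alpha-\frac18$, this is the main theorem of Hairer [1].

### Previous proofs

The proof in [1] has four ingredients.

1. Moment bounds that are uniform in the initial condition.
2. Irreducibility, from the approximate controllability theorem of Eckmann and Hairer [2].
3. The strong Feller property, also from [2]. This is the hard part. It uses a cutoff equation and Malliavin calculus under a Hörmander-type condition.
4. A construction of small sets by differentiation of measures, which gives a Doeblin condition.

Goldys and Maslowski [3] proved an abstract uniform ergodicity theorem along the same lines, with ingredients 2 and 3 as hypotheses. Ingredient 4 can be shortened using the fact that a product of two strong Feller kernels is continuous in total variation (see [4]). This gives the shortest previous route that I know, but it still needs ingredients 2 and 3, and hence the long paper [2].

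Later work treats reaction–diffusion equations with other degenerate noises, for example [5, 6, 7, 8]. Those results give convergence in Wasserstein-type distances or against regular observables, rather than in weighted total variation.

### What is new

Ingredients 2, 3 and 4 are all replaced by Proposition 3 below. Its proof consists of one explicit formula and a Gronwall estimate for an ordinary differential equation. The restriction $\alpha-\beta<\frac18$ is relaxed to $\alpha-\beta<\frac14$ at no cost.

No result of [1] or [2], and no ergodic theorem, is used. The outside tools are basic Sobolev and heat semigroup estimates, Picard iteration, Kolmogorov's continuity criterion and Girsanov's theorem.

The mechanism is as follows. The difference $\rho$ of two solutions feels the nonlinearity roughly as multiplication by $F'(u)$. With positive probability, the noise makes $u$ close to a large multiple of a rapidly oscillating cosine. For a suitable oscillating $\psi$ and *every* low-frequency $m$, the low-frequency part of $F'(u)\psi m$ is then nearly a positive multiple of $m$. By shifting the noise we can prescribe the high modes of $\rho$, so we put there a copy of its low modes, multiplied by $\psi$. This damps all the low modes at once, and an increasing gain removes them in finite time.

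Several general ideas are borrowed. Coupling degenerate equations by a Girsanov shift appears in [5]. Forcing a meeting by a gain that blows up at the terminal time is used in [9] for nondegenerate noise. Working near a specially chosen trajectory is Coron's return method [10], and large controls over short times are used systematically in [11]. Lemma 2 and the final contraction argument are standard and follow the lines of [1, 3]. The contribution here is the explicit coupling in Section 3.

## 2. Preliminaries

Put $E=H^{2\alpha+1}$. **From now on, $\|\cdot\|$ denotes the norm of $E$.** Thus $\|u\|=\|L^\alpha u\|_H$, with the value $+\infty$ on $H\setminus E$.

For $r\ge1$, the space $H^r$ embeds in the continuous functions and is an algebra: $\|fg\|_{H^r}\le C\|f\|_{H^r}\|g\|_{H^r}$. The heat semigroup $S_t=e^{t\Delta}$ is a contraction on every $H^r$, and

$$
\|S_tf\|_{H^{r+\theta}}\le Ct^{-\theta/2}\|f\|_{H^r}\qquad(0<t\le1,\ 0\le\theta\le2). \tag{3}
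$$

Fix an integer $n\ge k_*$. Let $X$ be the space of trigonometric polynomials of frequency at most $n$, and let $\Pi$ be the Fourier projection onto $X$. The lower bound in (2) gives

$$
g\in E,\ \Pi g=0\quad\Longrightarrow\quad \|Q^{-1}g\|_H\le C\|g\|, \tag{4}
$$

where $Q$ is inverted mode by mode on $\ker\Pi$.

We use **Girsanov's theorem** in the following form [12, Chapter 10]. If $f$ is a bounded, progressively measurable, $H$-valued process on $[0,T]$, then

$$
D_f=\exp\Big(-\int_0^T\langle f,\mathrm dW\rangle_H-\frac12\int_0^T\|f\|_H^2\,\mathrm dt\Big)
$$

has mean one, and $W+\int_0^\cdot f\,\mathrm dt$ is a cylindrical Wiener process on $[0,T]$ under the equivalent measure $D_f\,\mathbb P$.

Let

$$
z(t)=\int_0^tS_{t-t'}Q\,\mathrm dW(t'),\qquad Z=1+\sup_{t\le1}\|z(t)\|.
$$

**Lemma 1.** *The process $z$ is continuous in $E$, and $Z$ has moments of all orders. If $0<T\le1$ and $\eta$ is a trigonometric polynomial with $\Pi\eta=0$, then*

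$$
\mathbb P\Big(\sup_{t\le T}\|z(t)-t\eta\|<1\Big)>0.
$$

*Proof.* The coordinates of $z$ are Ornstein–Uhlenbeck processes (a Brownian motion for the constant mode). Hence, for $t,t'\in[0,1]$ and $0<\theta<1$,

$$
\mathbb E\|z(t)-z(t')\|^2\le C\sum_kq_k^2a_k^{2\alpha}\min\big(|t-t'|,a_k^{-1}\big)\le C|t-t'|^\theta\sum_kk^{4(\alpha-\beta)+2\theta-2}.
$$

The last sum is finite for small $\theta$, since $\alpha-\beta<\frac14$. As $z$ is Gaussian, Kolmogorov's criterion gives the first assertion.

A centred Gaussian measure on a separable Banach space charges every ball about the origin, so $\mathbb P(\sup_{t\le T}\|z(t)\|<1)>0$. The process $z(t)-t\eta$ is obtained from $z$ by replacing $\mathrm dW$ with $\mathrm dW-Q^{-1}(\eta-t\Delta\eta)\,\mathrm dt$. By Girsanov's theorem, its law is equivalent to that of $z$. ∎

As usual, a solution of (1) is a process $u=w+z$ with

$$
w(t)=S_tx-\int_0^tS_{t-t'}F(u(t'))\,\mathrm dt'. \tag{5}
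$$

The map $F$ is Lipschitz on bounded subsets of $H$ and of $E$. In either space, Picard iteration therefore gives a unique adapted local solution, which continues as long as its norm stays bounded.

**Lemma 2.** *Solutions starting in $H$ are global, and $\sup_{x\in H}\mathbb E\|u^x(1)\|^p<\infty$ for every $p\ge1$.*

*Proof.* We work at times $t\le1$ at which the solution exists. By (3) and (5), $w$ is continuous in $H^r$ for $t>0$ and every $r<3$. So $\partial_tw=\Delta w-F(w+z)$ holds classically for $t>0$.

There are deterministic constants $A,b>0$ such that

$$
\operatorname{sgn}(w)F(w+z)\ge b|w|^3\quad\text{wherever }|w|\ge AZ.
$$

Let $Y(t)=AZ+(b(t+\varepsilon))^{-1/2}$, with $\varepsilon>0$ so small that $Y(0)>\|x\|_{L^\infty}$. Note that $\dot Y>-bY^3$. Suppose that $|w|$ first touches $Y$ at a point where $w=Y$. There $\Delta w\le0$, so $\dot Y\le\partial_tw\le-bY^3$, a contradiction. The case $w=-Y$ is symmetric. Hence $|w|\le Y$.

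Thus $F(u)$ stays bounded in $L^2$, and by (3) and (5), $w$ stays bounded in $H$. The solution therefore exists on $[0,1]$, and by iteration for all time.

Put $t_r=1-2^{-r-1}$ for integers $r\ge0$. Suppose that $\|w\|_{H^r}$ and $\|F(u)\|_{H^r}$ are bounded on $[t_r,1]$ by a polynomial in $Z$ that does not depend on $x$. This holds for $r=0$, since $|w|\le AZ+(bt)^{-1/2}$. Restarting (5) at $t_r$ and using (3) with $\theta=1$ gives such a bound for $\|w\|_{H^{r+1}}$ on $[t_{r+1},1]$. If $r+1\le2\alpha+1$, the algebra property gives one for $\|F(w+z)\|_{H^{r+1}}$ too.

After finitely many steps, $\|w(1)\|$ is bounded by a polynomial in $Z$ independent of $x$. Lemma 1 finishes the proof. ∎

By uniqueness, the solutions form a Markov process on $H$ in the usual way.

## 3. Making two solutions meet

Let $B_R=\{x\in E:\|x\|\le R\}$.

**Proposition 3.** *For every $R\ge1$ there are $T\in(0,1]$, $M<\infty$ and an event $G$ of positive probability with the following property. For all $x,y\in B_R$ there is a progressively measurable $f$, with $\|f\|_H\le M$, such that the solution $v$ of (1) starting at $y$ and driven by $W+\int_0^\cdot f\,\mathrm dt$ satisfies*

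$$
v(T)=u^x(T)\quad\text{on }G.
$$

*Proof.* **Step 1: two identities.** Let $N=2n+1$ and

$$
\phi(\xi)=\cos(2\pi N\xi),\qquad \kappa=c\,d\,\phi^{d-1},\qquad \psi=\frac{3\,(\kappa-\int\kappa)}{\int(\kappa-\int\kappa)^2},
$$

where the integrals are over the circle. Then $\int\psi=0$ and $\int\kappa\psi=3$. For example, if $F(u)=u^3-u$, then $\psi=4\cos(4\pi N\xi)$.

If a trigonometric polynomial $\chi$ has period $1/N$ and $m\in X$, then $\Pi(\chi m)=(\int\chi)\,m$. Indeed, adding a nonzero multiple of $N$ moves every frequency in $[-n,n]$ out of that interval. Hence

$$
\Pi(\psi m)=0,\qquad \Pi(\kappa\psi m)=3m\qquad(m\in X). \tag{6}
$$

**Step 2: the event.** Let $K$ be large and set $T=K^{1-2d}$. We regard all processes as functions of $s=t/T\in[0,1]$, and a dot now denotes $\mathrm d/\mathrm ds$. The notation $O(\cdot)$ refers to the norm of $E$. Its constants are deterministic and may depend on the equation and on $R$, but not on $K,s,x,y$.

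Define

$$
\tau=1\wedge\inf\{s\in[0,1]:\|z-K^2s\phi\|\ge1\},\qquad G=\{\tau=1\}.
$$

By Lemma 1, $\mathbb P(G)>0$ for every $K$.

Write $u=u^x$. As long as $s\le\tau$ and $\|u-z\|\le K^2$, we have $u=O(K^2)$, so (5) gives

$$
\|u-z\|\le R+O(TK^{2d})=O(K).
$$

For large $K$ this is less than $K^2$. By continuity, $u$ stays in $E$ and the bound persists up to $\tau$. Thus

$$
u=K^2s\phi+O(K)\qquad(s\le\tau).
$$

Now use $F(u+\rho)-F(u)=\rho\int_0^1F'(u+\theta\rho)\,\mathrm d\theta$ and expand the polynomial $F'$ in the algebra $E$. Since $TK^{2d-2}=K^{-1}$, we obtain

$$
T\big[F(u+\rho)-F(u)\big]=\big(s^{d-1}\kappa+O(K^{-1})\big)\frac{\rho}{K}\qquad\text{if }s\le\tau\text{ and }\rho=O(K). \tag{7}
$$

**Step 3: the difference of the two solutions.** Let $h(s)=S_{Ts}(1-\Pi)(y-x)$, so that $\|h\|\le2R$. We look for $v=u+\rho$ with

$$
\boxed{\ \rho=(1-s)^2(m+h)+Ks(1-s)\,\psi m\ } \tag{8}
$$

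where $m(s)\in X$ and $m(0)=\Pi(y-x)$. Then $\rho(0)=y-x$. The extra force needed for $u+\rho$ to solve (1) is $g/T$, where

$$
g=\dot\rho-T\Delta\rho+T\big[F(u+\rho)-F(u)\big]. \tag{9}
$$

To supply this force by shifting the noise, we require $\Pi g=0$. By (6), $\Pi\rho=(1-s)^2m$, so the requirement is

$$
(1-s)\dot m=2m+(1-s)T\Delta m-\frac{T\,\Pi[F(u+\rho)-F(u)]}{1-s}. \tag{10}
$$

With $\rho$ given by (8), this is an ordinary differential equation in the finite-dimensional space $X$. It is polynomial in $m$, with adapted coefficients that are continuous for $s<1$. We *define* $m$ as its maximal solution, which is adapted.

As long as $s<\tau$ and $\|m\|\le3Re^{3d}$, formula (8) gives

$$
\rho/K=(1-s)\big(s\psi m+O(K^{-1})\big).
$$

Insert this into (7), and use (6) and $T\Delta m=O(K^{-1})$. Equation (10) becomes

$$
(1-s)\dot m=(2-3s^d)\,m+O(K^{-1}). \tag{11}
$$

Fix $K$ so large that Step 2 applies and the error in (11) has norm at most $1$. Take the $E$-inner product of (11) with $m/\|m\|$. Whenever $\|m\|\ge1$, we get

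$$
\frac{\mathrm d}{\mathrm ds}\|m\|\le\frac{(2-3s^d)\|m\|+1}{1-s}\le3\,\frac{1-s^d}{1-s}\,\|m\|\le3d\,\|m\|.
$$

Since $\max(1,\|m(0)\|)\le2R$, it follows that $\|m\|\le2Re^{3d}$. The threshold $3Re^{3d}$ is therefore never reached. So $m$ exists on all of $[0,\tau)$, and by (11), both $m$ and $(1-s)\dot m$ are $O(1)$ there.

**Step 4: the shift is bounded.** We claim that $g=O(K)$ on $[0,\tau)$. There are three contributions to (9).

- The nonlinear term is $O(1)$ by (7).
- Since $\dot h=T\Delta h$, we have $(\partial_s-T\Delta)\big((1-s)^2h\big)=-2(1-s)h=O(1)$.
- The rest of $\rho$ is $(1-s+Ks\psi)(1-s)m$. It lies in a fixed finite-dimensional space of trigonometric polynomials, so its Laplacian is $O(K)$. Its $s$-derivative is $O(K)$ because $m$ and $(1-s)\dot m$ are $O(1)$.

Set $f=T^{-1}Q^{-1}g$ for $s<\tau$, and $f=0$ afterwards. This process is progressively measurable. Since $\Pi g=0$, (4) gives $\|f\|_H\le M$ with a deterministic $M$ independent of $x,y$.

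The solution $v$ driven by $W+\int_0^\cdot f\,\mathrm dt$ is well defined by Girsanov's theorem and Lemma 2. By (9) and uniqueness, $v=u+\rho$ for $s<\tau$. On $G$, formula (8) and the bound on $m$ give $\rho\to0$ as $s\to1$. By continuity, $v=u$ at time $t=T$. ∎

## 4. Proof of the theorem

By Lemma 2 and Markov's inequality, there is $R\ge1$ with $P_1(x,B_R)\ge\frac12$ for all $x\in H$. Take $T,M,G$ from Proposition 3.

**Overlap on $B_R$.** Let $x,y\in B_R$, let $f$ and $v$ be as in Proposition 3, and let $\Gamma\subset H$ be a Borel set. Under $D_f\,\mathbb P$, the law of $v(T)$ is $P_T(y,\cdot)$. Also $D_f^{-1}\le e^{M^2}D_{-f}$, so $\mathbb ED_f^{-1}\le e^{M^2}$. By the Cauchy–Schwarz inequality,

$$
\mathbb P(v(T)\in\Gamma)^2\le\mathbb E\big[D_f^{-1}\big]\,\mathbb E\big[D_f\mathbf 1_\Gamma(v(T))\big]\le e^{M^2}P_T(y,\Gamma).
$$

On $G$, either $u^x(T)\notin\Gamma$ or $v(T)\in\Gamma$. Therefore

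$$
\mathbb P(G)\le P_T(x,\Gamma^c)+e^{M^2/2}P_T(y,\Gamma)^{1/2}.
$$

One of the two terms is at least $\frac12\mathbb P(G)$. With $\delta=\frac14e^{-M^2}\mathbb P(G)^2>0$, we get $P_T(x,\Gamma^c)+P_T(y,\Gamma)\ge\delta$. Thus, for all $x,y\in H$,

$$
P_T(x,\Gamma)-P_T(y,\Gamma)\le1-\delta\,\mathbf 1_{B_R}(x)\mathbf 1_{B_R}(y). \tag{12}
$$

**Contraction.** Put $t_*=1+T$, and let $\mu,\nu$ be probability measures on $H$. Integrate (12) against $\mu P_1\otimes\nu P_1$ and take the supremum over $\Gamma$. This gives $\|(\mu-\nu)P_{t_*}\|_{TV}\le2(1-\delta/4)$. Applying this bound to the normalised positive and negative parts of $\mu-\nu$ yields

$$
\|(\mu-\nu)P_{t_*}\|_{TV}\le(1-\delta/4)\,\|\mu-\nu\|_{TV}.
$$

The probability measures form a complete metric space under total variation, so $P_{t_*}$ has a unique fixed point $\mu_*$. Each $\mu_*P_t$ is also a fixed point, and hence equals $\mu_*$. So $\mu_*$ is the unique invariant probability measure, and

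$$
\|\mu P_t-\mu_*\|_{TV}\le2(1-\delta/4)^{\lfloor t/t_*\rfloor}\le Ce^{-\lambda t}\qquad(t\ge0), \tag{13}
$$

where $\lambda=-t_*^{-1}\log(1-\delta/4)>0$.

**The weight.** Let $V(u)=1+\|L^\gamma u\|_H^p$ with $\gamma\le\alpha$, so that $V(u)\le1+\|u\|^p$. For $t\ge1$, put $\sigma=\mu P_{t-1}-\mu_*$. Then $\mu P_t-\mu_*=\sigma P_1$ and $|\sigma P_1|\le|\sigma|P_1$. By Lemma 2 and (13),

$$
\int_HV\,\mathrm d|\mu P_t-\mu_*|\le\|\sigma\|_{TV}\,\sup_{x\in H}\mathbb E\big(1+\|u^x(1)\|^p\big)\le C_pe^{-\lambda t}.
$$

The constant $C_p$ does not depend on $\mu$, and $\lambda$ does not depend on $\mu$, $p$ or $\gamma$. ∎
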